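\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf A short proof of the GOE limit theorem\\ for random vicious walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the lock step model, walkers start from the non-negative even integers
and simultaneously take steps $\pm1$ without ever meeting. Baik proved that,
given the total number of left moves, the scaled displacement of the leftmost
walker converges to the GOE Tracy--Widom distribution, together with all its
moments. We give a short proof of this theorem. A degree count shows that the
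generating function of the probability is $\det(I-H)$ for a finite Hankel
matrix $H$. The entries of $H$ converge to the Airy function by dominated
convergence, and this is the only asymptotic analysis required. In particular,
the lower tail bound needed for the moments comes from Cramer's rule, with no
Riemann--Hilbert problem and no asymptotics in the oscillatory region.
\end{abstract}

\section{Introduction}\label{sec-intro}

The \emph{lock step model} is one of the vicious walker models of Fisher
\cite{Fisher}. Walkers $P_1,P_2,P_3,\dots$ start at the sites $0,2,4,\dots$
of $\Z$. At each of the times $1,\dots,N$ every walker moves one unit to the
left or to the right, and two walkers may never share a site. There are
finitely many path configurations with exactly $k$ left moves in all. Choose
one of them uniformly, and let $L_1(N,k)$ be the number of left moves of $P_1$.

To describe the limit, let $u$ be the solution of the Painlev\'e II equation
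$u''=2u^3+xu$ with $u(x)\sim-\Ai(x)$ as $x\to+\infty$. The \emph{GOE
Tracy--Widom distribution function} \cite{TW} is
\[
 F_1(x)=\exp\Bigl\{-\frac12\int_x^\infty(s-x)u(s)^2\,ds
 +\frac12\int_x^\infty u(s)\,ds\Bigr\}.
\]
We use it through the following formula, found by Sasamoto \cite{Sasamoto}
and proved by Ferrari and Spohn \cite[Proposition 1]{FS}: $F_1(x)$ is the
Fredholm determinant $\det(I-B_x)$, where $B_x$ has the kernel $\Ai(x+v+w)$
on $L^2(0,\infty)$. That is,
\begin{equation}\label{eq-FS}
 F_1(x)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(0,\infty)^m}
 \det\bigl(\Ai(x+v_i+v_j)\bigr)_{i,j=1}^m\,dv .
\end{equation}

Our aim is to prove the main theorem of \cite{Baik}.

\begin{thm}[Baik]\label{mainthm}
Fix $0<t<1$ and put
\[
 \eta(t)=\frac{2t}{1+t},\qquad \rho(t)=\frac{(t(1-t))^{1/3}}{1+t}.
\]
Suppose that $k=\frac{t^2}{1-t^2}N^2+o(N^{4/3})$, and let
\[
 X_N=\frac{L_1(N,k)-\eta(t)N}{\rho(t)N^{1/3}}.
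\]
Then $\Prob(X_N\le x)\to F_1(x)$ for every $x\in\R$ as $N\to\infty$, and
every moment of $X_N$ converges to the corresponding moment of $F_1$.
\end{thm}

Baik starts from a moment determinant of Baik and Rains \cite{BR} and rewrites
it in terms of orthogonal polynomials on the unit circle. He finds their
asymptotics in five regimes by the Riemann--Hilbert method, and returns to
fixed $k$ by Stirling estimates and a de-Poissonization in two indices.

Later work offers other approaches to models of this kind. Nagao and Forrester
\cite{NF} express the correlations of finitely many walkers as quaternion
determinants. Basor and Ehrhardt \cite{BE} and Betea \cite{Betea} turn Toeplitz
plus Hankel determinants into Fredholm determinants, in the manner of Borodin
and Okounkov \cite{BO}. Bisi and Zygouras \cite{BZ} reach \eqref{eq-FS} by
steepest descent for point-to-line percolation with exponential weights.
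Convergence of kernels does not give convergence of moments, for which one
also needs a uniform lower tail bound. For GUE limits, Widom \cite{Widom}
obtained such bounds without Riemann--Hilbert problems, by using
$\det(I-K)\le e^{-\operatorname{tr}K}$ and estimating the trace throughout the
oscillatory region. Another source of tail bounds is log-concavity, which
Baslingker, Krishnapur and Madiman \cite{BKM} prove for related ensembles by a
discrete Pr\'ekopa--Leindler inequality.

The proof below also passes through a Fredholm determinant, and the passage
from an Airy estimate to \eqref{eq-FS} is the standard one. The savings come
from three lemmas.
\begin{itemize}
\item Lemma \ref{lem-det} obtains the determinant directly from a degree count.
The formula is of the type in \cite{BE}, and is a rewriting of Macdonald's
bounded Littlewood identity \cite[I.5, Example 16]{Mac} (see \cite{Bressoud}
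for an inductive proof). We do not claim it as new, but our proof needs no
group integrals, Pfaffians or Szeg\H{o} theorem.
\item Lemma \ref{lem-tail} bounds the whole lower tail in terms of the matrix
entries to the \emph{right} of the edge. Thus the estimate that gives the limit
law also gives the moments. We have not found this inequality in the literature.
\item Lemma \ref{lem-mono} gives monotonicity in $k$ itself. Johansson's
de-Poissonization argument \cite{Jo} then needs only Chebyshev's inequality.
\end{itemize}
Besides \eqref{eq-FS}, which concerns only the limit function, we quote just
textbook facts about Schur functions and the Robinson--Schensted--Knuth
correspondence. They are stated where they are used.

\bigskip
As in \cite{Baik}, we begin with the bijection of Guttmann, Owczarek and
Viennot \cite{GOV}. List the times of the left moves of $P_j$, in increasing
order, down the $j$th column of an array. The walkers avoid each other exactly
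when, at all times and for all $j$, $P_j$ has made at least as many left moves
as $P_{j+1}$. This says that the array is a semistandard Young tableau. Hence
$L_1(N,k)$ is the number of rows of a uniformly random semistandard tableau
with $k$ boxes and entries in $\{1,\dots,N\}$.

\bigskip
Section \ref{sec-proof} contains the three lemmas and the proof of Theorem
\ref{mainthm}. The Airy estimate for the matrix entries is proved,
independently of the rest, in Section \ref{sec-asy}.

\section{Proof}\label{sec-proof}

For a partition $\lambda$, write $|\lambda|$ for its size, $\ell(\lambda)$ for
its number of rows, $s_\lambda$ for the Schur function, and $d_\lambda(N)$ for
the number of semistandard tableaux of shape $\lambda$ with entries in
$\{1,\dots,N\}$. We assume $N\ge2$ and put $M=N(N-1)/2$.

A \emph{chain} in a matrix is a sequence of positions
$(i_1,j_1),\dots,(i_p,j_p)$ of nonzero entries with $i_1<\dots<i_p$ and
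$j_1>\dots>j_p$. The Robinson--Schensted--Knuth (RSK) correspondence
\cite{Knuth}, \cite[Chapters 3 and 4]{Fulton} is a bijection from symmetric
$N\times N$ matrices of non-negative integers onto semistandard tableaux with
entries in $\{1,\dots,N\}$. The $i$th row sum of the matrix is the number of
$i$'s in the tableau, and the maximal length of a chain is the number of rows
of the tableau. The first property gives Littlewood's identity
\begin{equation}\label{eq-Littlewood}
 \Phi:=\sum_\lambda s_\lambda=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}.
\end{equation}

For $0<\tau<1$, let $\Q_\tau$ be the probability measure on tableaux with
entries in $\{1,\dots,N\}$ that gives a tableau of shape $\lambda$ a weight
proportional to $\tau^{|\lambda|}$. By \eqref{eq-Littlewood},
\begin{equation}\label{eq-phi}
 \phi(N,l,\tau):=\Q_\tau(\ell(\lambda)\le l)
 =(1-\tau)^N(1-\tau^2)^M\sum_{\ell(\lambda)\le l}\tau^{|\lambda|}d_\lambda(N).
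\end{equation}
Define real numbers $a_n=a_n(N,\tau)$ and matrices $H_l$, $l\ge0$, by
\begin{equation}\label{eq-a}
 \Bigl(\frac{1+\tau z}{1+\tau/z}\Bigr)^N=\sum_{n\in\Z}a_nz^n\quad(|z|>\tau),
 \qquad H_l=(a_{l+i+j-1})_{i,j\ge1}.
\end{equation}
Since $a_n=0$ for $n>N$, the matrix $H_l$ vanishes outside its upper left
$N\times N$ corner, and we may treat it as a finite matrix.

\begin{lem}\label{lem-det}
For every $l\ge0$ we have $\phi(N,l,\tau)=\det(I-H_l)$.
\end{lem}

\begin{proof}
We use the following facts from \cite[I.2--I.5]{Mac}. Let $h_m$ and $e_m$ be
the complete and elementary symmetric functions, taken to be zero for $m<0$.
In $n$ variables, with $\Delta=\det(x_i^{n-j})_{i,j=1}^n$, we have
$\Delta s_\lambda=\det(x_i^{\lambda_j+n-j})$, and
\begin{equation}\label{eq-JT}
 \det(x_i^{\alpha_j})=\Delta\det(h_{\alpha_j-n+i})
 \qquad\text{for all integers }\alpha_1,\dots,\alpha_n\ge0 .
\end{equation}
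By Pieri's rule, every $s_\lambda$ occurring in $h_ms_\mu$ has $\lambda_1\ge m$.
The ring automorphism $\omega$ of the symmetric functions sends $h_m$ to $e_m$
and $s_\lambda$ to $s_{\lambda'}$, where $\lambda'$ is the transpose of
$\lambda$.

Work first in $n$ variables, and set
\[
 A=\det\bigl(x_i^{n-j}-x_i^{l+n+j-1}\bigr)_{i,j=1}^n,\qquad R=\Phi A/\Delta .
\]
Replacing $x_i$ by $1/x_i$ multiplies the $i$th row by $-x_i^{-(l+2n-1)}$.
So $A$ vanishes when $x_ix_j=1$ for some $i\ne j$. It also vanishes when
$x_i=1$ or $x_i=x_j$. Hence $A$ is divisible by the polynomial $\Delta/\Phi$,
and $R$ is a symmetric polynomial. In each variable, $A$ has degree at most
$l+2n-1$ and $1/\Phi$ has degree $n$. Thus the alternating polynomial
$\Delta R$ has degree at most $l+n-1$ in each variable, which means that
\emph{$R$ is a linear combination of the $s_\lambda$ with $\lambda_1\le l$}.

On the other hand, \eqref{eq-JT} and linearity in the columns give
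\[
 A/\Delta=\det(h_{i-j}-h_{l+i+j-1})_{i,j=1}^n .
\]
Since $\det(h_{i-j})=1$, the difference $A/\Delta-1$ lies in the ideal
generated by the $h_m$ with $m>l$. By Pieri's rule, \emph{$R-\Phi$ involves
only $s_\lambda$ with $\lambda_1>l$}. The two statements together determine $R$:
\[
 \sum_{\lambda_1\le l}s_\lambda=\Phi\,\det(h_{i-j}-h_{l+i+j-1})_{i,j=1}^n .
\]

An identity in $n$ variables remains true in infinitely many variables in
degrees at most $n$. Apply $\omega$, which fixes $\Phi$, and then set $N$
variables equal to $\tau$ and the others to zero. Now $e_m=\binom Nm\tau^m$,
and as power series in $\tau$,
\begin{equation}\label{eq-mod}
 \phi(N,l,\tau)\equiv\det(e_{i-j}-e_{l+i+j-1})_{i,j=1}^n \pmod{\tau^{n+1}} .
\end{equation}
Multiplying \eqref{eq-a} by $(1+\tau/z)^N$ gives $\sum_{r\ge0}a_{m+r}e_r=e_m$.
For $n\ge N$, the matrix in \eqref{eq-mod} is therefore $(I-H_l)E$, where
$H_l$ is cut to size $n\times n$ and $E=(e_{i-j})_{i,j=1}^n$ has determinant
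$1$. So the right side of \eqref{eq-mod} is the same polynomial $\det(I-H_l)$
for all $n\ge N$. Letting $n\to\infty$ proves the lemma.
\end{proof}

The next lemma will control the lower tail.

\begin{lem}\label{lem-tail}
Let $T_m=\sum_{n>m}a_n^2$. For all integers $0\le l\le m$,
\[
 \phi(N,l,\tau)\le\exp\Bigl(4-\frac{(m-l)T_m}{10}\Bigr).
\]
\end{lem}

\begin{proof}
We may assume $T_m>0$. Put $D_j=\det(I-H_j)$. By Lemma \ref{lem-det},
$0<D_0\le D_1\le\dots\le1$. The function in \eqref{eq-a} has modulus $1$ on
the unit circle, so the matrix $(a_{p-q})_{p,q\in\Z}$ is unitary. Up to the
order of its columns, $H_j$ is a submatrix of it. Hence $T_m\le1$, and the
eigenvalues of the symmetric matrix $H_j$ lie in $[-1,1)$; the value $1$ is
excluded because $D_j>0$. On this interval
\[
 \frac1{1-\mu}=1+\mu+\frac{\mu^2}{1-\mu}\ge1+\mu+\frac{\mu^2}2 .
\]
Deleting the first row and column of $H_j$ leaves $H_{j+2}$. By Cramer's rule
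and the spectral theorem,
\begin{equation}\label{eq-ratio}
 \frac{D_{j+2}}{D_j}=\bigl((I-H_j)^{-1}\bigr)_{11}
 \ge\bigl(I+H_j+\tfrac12H_j^2\bigr)_{11}=1+a_{j+1}+\tfrac12T_j .
\end{equation}

Call $j\in\{0,\dots,m-1\}$ \emph{bad} if $a_{j+1}<-T_j/4$. For a bad $j$,
\[
 \frac1{T_{j+1}}-\frac1{T_j}=\frac{a_{j+1}^2}{T_jT_{j+1}}>\frac1{16}.
\]
The sequence $1/T_0,\dots,1/T_m$ is positive and nondecreasing, so there are
at most $16/T_m$ bad indices. For these we use only $D_{j+2}/D_j\ge1$. For
the other $j<m$, \eqref{eq-ratio} gives
$D_{j+2}/D_j\ge1+T_m/4\ge e^{T_m/5}$. Multiply over those
$j=l,l+2,l+4,\dots$ that are less than $m$. There are at least $(m-l)/2$ of
them, so
\[
 \frac1{D_l}\ge\exp\Bigl\{\frac{T_m}5\Bigl(\frac{m-l}2-\frac{16}{T_m}\Bigr)\Bigr\}.
 \qedhere
\]
\end{proof}

We can now find the asymptotics of the generating function. From here on $t$
is fixed, and
\begin{equation}\label{eq-scale}
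 \sigma=\rho(t)N^{1/3},\qquad \xi_n=\frac{n-\eta(t)N}{\sigma}\quad(n\in\Z).
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to
line but do not depend on $N$, $l$ or $n$.

\begin{prop}\label{prop-gen}
Let $\tau=\tau(N)=t+o(N^{-2/3})$. If $l=l(N)$ and $\xi_l\to x\in\R$, then
$\phi(N,l,\tau)\to F_1(x)$. Moreover, for all large $N$ and all $l\in\Z$,
\begin{equation}\label{eq-tails}
 1-\phi(N,l,\tau)\le Ce^{-\xi_l},\qquad \phi(N,l,\tau)\le Ce^{c\,\xi_l}.
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{prop-airy} below states that, uniformly in $n\in\Z$,
\begin{equation}\label{eq-airy}
 \sigma a_n=\Ai(\xi_n)+o(1)\,e^{-\xi_n},\qquad |\sigma a_n|\le Ce^{-\xi_n}.
\end{equation}
For $l\ge0$ and $v,w>0$, put
$K(v,w)=\sigma a_{l+\lceil\sigma v\rceil+\lceil\sigma w\rceil-1}$. Expanding
$\det(I-H_l)$ in principal minors gives
\[
 \phi(N,l,\tau)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(0,\infty)^m}
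 \det\bigl(K(v_i,v_j)\bigr)_{i,j=1}^m\,dv .
\]
By \eqref{eq-airy}, $|K(v,w)|\le Ce^{-\xi_l-v-w}$. By Hadamard's inequality,
the $m$th integrand is then at most
\[
 m^{m/2}(Ce^{-\xi_l})^m e^{-2(v_1+\dots+v_m)}
\]
in absolute value. If $\xi_l\to x$, then $K(v,w)\to\Ai(x+v+w)$, and dominated
convergence and \eqref{eq-FS} give the limit. Summing the same bound over
$m\ge1$ gives the first inequality in \eqref{eq-tails} when $\xi_l\ge0$.
For $\xi_l<0$ that inequality is trivial.

The second inequality is trivial if $l<0$ or $\xi_l>0$. Otherwise take
$m=\lceil\eta(t)N\rceil$, so that $m-l\ge\sigma|\xi_l|$. By \eqref{eq-airy},
\[
 \sigma T_m\ge\frac1\sigma\sum_{m<n\le m+\sigma}(\sigma a_n)^2
 \longrightarrow\int_0^1\Ai(v)^2\,dv>0 .
\]
Thus $(m-l)T_m\ge c|\xi_l|$ for large $N$, and Lemma \ref{lem-tail} applies.
\end{proof}

It remains to pass from $\Q_\tau$ to tableaux of a fixed size. Write
\[
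 q_k(l)=\Prob(L_1(N,k)\le l).
\]

\begin{lem}[monotonicity]\label{lem-mono}
If $l$ is odd, then $q_{k+1}(l)\le q_k(l)$ for all $k\ge0$.
\end{lem}

\begin{proof}
Let $l=2r+1$. By RSK, $L_1(N,k)$ is the maximal length of a chain in a
uniformly random symmetric matrix whose entries sum to $k$. Let $\nu$ be the
maximal length of a chain lying strictly above the diagonal. Such a chain and
its mirror image together form a chain. Conversely, any chain has at most $\nu$
positions on each side of the diagonal and at most one on it. Hence
$2\nu\le L_1\le2\nu+1$, and $L_1\le l$ if and only if $\nu\le r$.

Let $j$ be the sum of the $M$ entries above the diagonal. Given $j$, these
entries form a uniformly random vector $y$ of $M$ non-negative integers with sum
$j$. Therefore
\[
 q_k(l)=\sum_j\pi_k(j)\,p_j ,
\]
where $p_j=\Prob(\nu\le r\mid j)$ does not depend on $k$, and the law $\pi_k$
of $j$ is
\[
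 \pi_k(j)\ \propto\ \binom{M+j-1}{j}\binom{N+k-2j-1}{k-2j},\qquad 0\le2j\le k .
\]

The sequence $p_j$ is nonincreasing. To see this, choose a coordinate $i$ with
probability $(y_i+1)/(M+j)$ and add $1$ to $y_i$. This cannot decrease $\nu$.
A vector $y'$ with sum $j+1$ is produced with probability proportional to
$\sum_iy'_i=j+1$, so the new vector is again uniform.

On the support $0\le2j\le k+1$ of $\pi_{k+1}$, the ratio
$\pi_k(j)/\pi_{k+1}(j)$ is a constant multiple of $(k+1-2j)/(N+k-2j)$. It is
therefore also nonincreasing in $j$, and its mean under $\pi_{k+1}$ is $1$.
Two nonincreasing functions of one random variable have non-negative
covariance, so
\[
 q_k(l)=\sum_j\pi_{k+1}(j)\,\frac{\pi_k(j)}{\pi_{k+1}(j)}\,p_j
 \ge\sum_j\pi_{k+1}(j)\,p_j=q_{k+1}(l).\qedhere
\]
\end{proof}

\begin{rem}
The monotonicity of $p_j$ is the P\'olya urn argument used in \cite{Baik}.
That the diagonal plays no role for odd $l$ is seen in the generating functions
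of \cite{BR,Baik}, and $\nu$ is the maximal nesting in the sense of
\cite{CDDSY}. The last step of the proof is what removes the need to locate
the typical value of the trace.
\end{rem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Under $\Q_\tau$, the entries of the symmetric matrix on and above the diagonal
are independent geometric variables, with ratio $\tau$ on the diagonal and
$\tau^2$ above it. For $\tau$ near $t$, their total $|\lambda|$ over the whole
matrix thus has mean $\frac{\tau^2}{1-\tau^2}N^2+O(N)$ and variance $O(N^2)$.
For large $N$, define $\tau_\pm\in(0,1)$ by
\[
 \frac{\tau_\pm^2}{1-\tau_\pm^2}\,N^2=k\pm N^{7/6}.
\]
The assumption on $k$ gives $\tau_\pm=t+o(N^{-2/3})$. By Chebyshev's inequality,
$\Q_{\tau_-}(|\lambda|>k)$ and $\Q_{\tau_+}(|\lambda|<k)$ are both at most some
$\epsilon_N=O(N^{-1/3})$.

Given its size, a tableau with law $\Q_\tau$ is uniform. Hence
\[
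 \phi(N,l,\tau)=\sum_{n\ge0}\Q_\tau(|\lambda|=n)\,q_n(l),
\]
and the same holds with $1-\phi$ and $1-q_n$ in place of $\phi$ and $q_n$.
Let $l$ be odd. Keep only the terms $n\le k$ in the first sum and the terms
$n\ge k$ in the second. Lemma \ref{lem-mono} gives
\[
 \phi(N,l,\tau_-)\ge(1-\epsilon_N)\,q_k(l),\qquad
 1-\phi(N,l,\tau_+)\ge(1-\epsilon_N)\bigl(1-q_k(l)\bigr).
\]
Both $\phi$ and $q_k$ are nondecreasing in $l$. So for \emph{every} integer $l$,
\begin{equation}\label{eq-sandwich}
 q_k(l)\le\frac{\phi(N,l+1,\tau_-)}{1-\epsilon_N},\qquad
 1-q_k(l)\le\frac{1-\phi(N,l-1,\tau_+)}{1-\epsilon_N}.
\end{equation}

For $x\in\R$ take $l=\lfloor\eta(t)N+x\sigma\rfloor$. Then
$q_k(l)=\Prob(X_N\le x)$ and $|\xi_{l\pm1}-x|\le2/\sigma$. By
\eqref{eq-sandwich} and Proposition \ref{prop-gen},
$\Prob(X_N\le x)\to F_1(x)$. By \eqref{eq-sandwich} and \eqref{eq-tails},
\[
 \Prob(|X_N|>x)\le Ce^{-cx}\qquad\text{for all $x\ge0$ and all large $N$.}
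\]
Every power of $X_N$ is therefore uniformly integrable, and the moments converge.
\end{proof}

\section{Asymptotics of Fourier coefficients}\label{sec-asy}

Here we prove the estimate \eqref{eq-airy} for the coefficients
$a_n=a_n(N,\tau)$ of \eqref{eq-a}, in the scaling \eqref{eq-scale}. The contour
is a single circle, the same for all $n$.

\begin{prop}\label{prop-airy}
Let $\tau=t+o(N^{-2/3})$. Then
\[
 \lim_{N\to\infty}\ \sup_{n\in\Z}\ e^{\xi_n}\bigl|\sigma a_n-\Ai(\xi_n)\bigr|=0,
\]
and $|\sigma a_n|\le Ce^{-\xi_n}$ for all $n$ and all large $N$.
\end{prop}

\begin{proof}
Let $g(z)=(1+\tau z)/(1+\tau/z)$ and $\zeta=1+iy$. Cauchy's formula on the
circle $z=e^{\zeta/\sigma}$, $|y|\le\pi\sigma$, and the contour integral for the
Airy function read
\[
 \sigma a_n=\frac1{2\pi}\int_\R G_N(y)\,e^{-\xi_n\zeta}\,dy,\qquad
 \Ai(\xi_n)=\frac1{2\pi}\int_\R e^{\zeta^3/3}\,e^{-\xi_n\zeta}\,dy,
\]
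where $G_N(y)=g(e^{\zeta/\sigma})^Ne^{-\eta(t)N\zeta/\sigma}$ for
$|y|\le\pi\sigma$, and $G_N(y)=0$ otherwise. Since
$|e^{-\xi_n\zeta}|=e^{-\xi_n}$, both claims follow if
$G_N\to e^{\zeta^3/3}$ in $L^1(dy)$. We show this by dominated convergence.

The function $\log g(e^w)$ is odd and analytic near $w=0$. Taylor's formula
gives
\[
 \log g(e^w)=\eta(\tau)\,w+\tfrac13\rho(\tau)^3w^3+O(|w|^5),
\]
uniformly for $\tau$ near $t$. Put $w=\zeta/\sigma$. We have
\[
 N\bigl(\eta(\tau)-\eta(t)\bigr)/\sigma\to0,\qquad
 N\rho(\tau)^3/\sigma^3\to1,\qquad N/\sigma^5\to0 .
\]
Hence $G_N(y)\to e^{\zeta^3/3}$ for each $y$.

For the domination, let $r=e^{1/\sigma}$, $\beta=-\log\tau$ and
$b_\pm=\cosh(\beta\pm1/\sigma)$. Then
$|g(re^{i\theta})|^2=r^2(b_-+\cos\theta)/(b_++\cos\theta)$. The numbers $b_\pm$
are bounded, and $b_+-b_-=2\sinh\beta\,\sinh(1/\sigma)\ge c/\sigma$. So for
$|\theta|\le\pi$ and large $N$,
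\[
 \frac{|g(re^{i\theta})|^2}{g(r)^2}
 =1-\frac{(b_+-b_-)(1-\cos\theta)}{(b_++\cos\theta)(b_-+1)}
 \le e^{-c\theta^2/\sigma}.
\]
Take $\theta=y/\sigma$ and raise this to the power $N/2$. Since $N/\sigma^3$ is
constant and $G_N(0)\to e^{1/3}$, we get
$|G_N(y)|\le G_N(0)\,e^{-cy^2}\le Ce^{-cy^2}$, which is integrable.
\end{proof}

\end{document}
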